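\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
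\newcommand{\dmin}{\operatorname{d}_{\min}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short derivation of Doi-type models]{Semi-dilute particle suspensions:\\ a short derivation of Doi-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx proved that a semi-dilute suspension of non-Brownian inertialess rigid particles in Stokes flow, possibly self-propelling, is described on large scales by a kinetic model of Doi type. We give a short, self-contained proof of this theorem in its full generality. The hydrodynamic interactions are encoded in a single Lipschitz vector field, obtained by a contraction argument from energy estimates for one particle. Schur's test then compares this field directly with the macroscopic velocity, in all Wasserstein metrics at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
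\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
Small rigid particles increase the viscosity of the fluid that carries them. If they are not spherical, the increase depends on their orientations, which in turn evolve with the flow, so the mixture is non-Newtonian. At small volume fraction $\lambda$, this feedback is described by kinetic models of Doi type~\cite{DE,SS}. These models have been justified in several stages.
\begin{enumerate}[---]
\item \emph{Frozen configurations.} Einstein's $O(\lambda)$ correction to the viscosity was established for given particle positions, see e.g.~\cite{NS,HW,DG}.
\smallskip\item \emph{Moving spheres.} The leading-order dynamics of sedimenting spheres was derived in~\cite{JO,H18,M}. H\"ofer and Schubert~\cite{HS21} then included Einstein's correction.
\smallskip\item \emph{Moving non-spherical particles.} Duerinckx~\cite{D} derived a Doi-type model for axisymmetric, possibly active particles. Up to logarithms, the accuracy is $O(\lambda^2)$ for positions and $O(\lambda)$ for orientations. A more accurate description of orientations has to involve the microstructure~\cite{HMS,GVH}.
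\end{enumerate}

The proof in~\cite{D} starts from a Lipschitz estimate, which relies on pointwise bounds for Green's functions with a rigid inclusion, and continues with cluster and multipole expansions. The particle system is then compared in the $\infty$-Wasserstein metric with an intermediate model having regularized data. That model is finally compared with the Doi model by means of Calder\'on--Zygmund theory and Loeper's inequality. The closest alternative argument that we know of is due to G\'erard-Varet and H\"ofer~\cite{GVH}. In the course of a finer study of orientations, they recover the estimate on the spatial density by the method of reflections, for passive neutrally buoyant particles in $\R^3$ and in the $\infty$-Wasserstein metric.

The present note gives a short proof of the whole main theorem of~\cite{D}. We first recall the two models.

\subsection{Hydrodynamic model}
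We use the weak form of the model in~\cite[Section~1.2]{D}. Let $d>2$ and $N\ge2$.

\subsubsection*{$\bullet$ Particles}
For $r\in\Sp^{d-1}$, let $I^\circ(r)$ be the reference particle with axis $r$. It is a closed connected $C^2$ subset of the unit ball $B$, with barycenter $0$ and volume $|I^\circ|$. The suspension consists of $N$ disjoint particles with centers $X_n$ and axes $R_n$, and has volume fraction~$\lambda$:
\[I_n:=X_n+\e I^\circ(R_n),\qquad\lambda:=N\e^d|I^\circ|.\]

\subsubsection*{$\bullet$ Forces}
The fluid is driven by a compactly supported Lipschitz force $h$. The particles have buoyancy $e\in\R^d$ and activity $\kappa_0\ge0$, with $|e|,\kappa_0\le1$. Self-propulsion is described by a bounded force profile $f$ such that $f(\cdot,r)$ is supported in $I^\circ(r)+B$, equals $r/|I^\circ|$ on $I^\circ(r)$, and has integral zero. The particles are identical and axisymmetric, in the sense that
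\begin{equation}\label{eq:sym}
I^\circ(Or)=OI^\circ(r),\qquad f(Ox,Or)=Of(x,r),\qquad\text{for all rotations $O$}.
\end{equation}
The total force density is $h+\sum_ng_n$, where
\begin{equation}\label{eq:g}
g_n:=(e-h)\mathds1_{I_n}+\tfrac{\kappa_0|I^\circ|}{\e}f\big(\tfrac{\cdot-X_n}{\e},R_n\big).
\end{equation}

\subsubsection*{$\bullet$ Flow and dynamics}
Let $\Hc$ be the space of divergence-free fields in $\dot H^1(\R^d)^d$, with
\[(u,v):=\int_{\R^d}\nabla u:\nabla v=2\int_{\R^d}\D(u):\D(v),\qquad\|v\|:=(v,v)^{1/2},\]
where $\D$ is the symmetric gradient. A field is \emph{rigid} on a set if it coincides there with a map $x\mapsto V+Ax$ with $A$ skew-symmetric. The fluid velocity $u_N$ is the unique element of~$\Hc$ that is rigid on each $I_n$ and satisfies
\begin{equation}\label{eq:micro}
(u_N,v)=\int_{\R^d}\Big(h+\sum_{n=1}^Ng_n\Big)\cdot v\qquad\text{for all $v\in\Hc$ rigid on each $I_n$}.
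\end{equation}
The particles move according to
\begin{equation}\label{eq:dyn}
\dot X_n=V_n:=\fint_{I_n}u_N,\qquad\dot R_n=\Omega_nR_n,\qquad\Omega_n:=\fint_{I_n}\nabla u_N.
\end{equation}
As in~\cite{D}, we take for granted the classical fact that this system has a solution up to the first collision. We set
\[\nu_N:=\tfrac1N\sum_{n=1}^N\delta_{(X_n,R_n)},\qquad\mu_N:=\tfrac1N\sum_{n=1}^N\delta_{X_n},\qquad\dmin:=\min_{n\ne m}|X_n-X_m|.\]

\subsection{Semi-dilute mean-field description}
Given a trace-free matrix $H$, let $u^\circ_{r,H}\in\Hc$ be the disturbance of the linear flow $Hx$ by the particle $I^\circ(r)$. It is characterized by two properties: $u^\circ_{r,H}+Hx$ is rigid on $I^\circ(r)$, and $u^\circ_{r,H}$ is orthogonal to all fields of $\Hc$ that are rigid on $I^\circ(r)$. It depends only on the symmetric part of $H$. The viscous stress, the angular velocity, and the active stress of a single particle are defined, for all trace-free $H,H'$, by
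\begin{equation}\label{eq:coef}
\begin{gathered}
H':\Sigma^\circ(r)H:=\tfrac1{2|I^\circ|}(u^\circ_{r,H},u^\circ_{r,H'}),\qquad
\Omega^\circ(r)H:=H+\fint_{I^\circ(r)}\nabla u^\circ_{r,H},\\
H:\Sigma_f^\circ(r):=-\int_{\R^d}f(\cdot,r)\cdot(Hx+u^\circ_{r,H}),
\end{gathered}
\end{equation}
with $\Sigma^\circ(r)H$ and $\Sigma^\circ_f(r)$ trace-free. By~\eqref{eq:sym}, these coefficients are smooth in $r$. Writing $\langle\cdot\rangle$ for the integral over $r\in\Sp^{d-1}$, the Doi-type model reads
\begin{equation}\label{eq:Doi}
\left\{\begin{array}{l}
-\Div\big[2(1+\lambda\langle\Sigma^\circ\nu_\lambda\rangle)\D(u_\lambda)\big]+\nabla p_\lambda
=h+\lambda\mu_\lambda(e-h)+\kappa_0\lambda\Div\langle\Sigma^\circ_f\nu_\lambda\rangle,\\[1mm]
\Div u_\lambda=0,\qquad\mu_\lambda=\langle\nu_\lambda\rangle,\\[1mm]
\partial_t\nu_\lambda+\Div_{x,r}(\nu_\lambda\,b[u_\lambda])=0,\qquad\nu_\lambda|_{t=0}=\nu^\circ,
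\end{array}\right.
\end{equation}
where $u_\lambda$ decays at infinity and where
\[b[u](x,r):=\big(u(x),\,(\Omega^\circ(r)\nabla u(x))r\big).\]

\begin{rem}
This is the model of~\cite{D}. Only the active stress is defined differently there, as the trace-free part of
\[\int_{\partial I^\circ(r)}\sigma_f{\bf n}\otimes x-\int_{\R^d}f(\cdot,r)\otimes x,\]
where ${\bf n}$ is the outer normal and $\sigma_f$ is the Cauchy stress of the flow $u_f\in\Hc$ around an isolated swimmer. That is, $u_f$ is rigid on $I^\circ(r)$, $-\Div\sigma_f=f(\cdot,r)$ outside $I^\circ(r)$, and the traction $\sigma_f{\bf n}$ has resultant $-r$ and no torque. To compare the two definitions, write $u^\circ_{r,H}=-Hx+V+Ax$ on $I^\circ(r)$. Integrating by parts and using $(u_f,u^\circ_{r,H})=0$, we get
\[\int_{\R^d\setminus I^\circ(r)}f\cdot u^\circ_{r,H}=-H:\int_{\partial I^\circ(r)}\sigma_f{\bf n}\otimes x-V\cdot r,\qquad\int_{I^\circ(r)}f\cdot u^\circ_{r,H}=V\cdot r.\]
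Adding these identities shows that the definitions agree. In~\cite{D}, symmetry is further used to write $\Sigma_f^\circ(r)=\beta_f(r\otimes r-\frac1d\Id)$; we shall only need the smoothness of $\Sigma_f^\circ$.
\end{rem}

\subsection{Main result}
Let $u_0:=\Gc\ast h$ be the flow without particles, where $\Gc$ is the Stokeslet. We first record what we need about the macroscopic model. This is a version of~\cite[Proposition~1.2]{D}, and its routine proof is given in Section~\ref{sec:wp}.

\begin{prop}[Macroscopic model]\label{prop:wp}
Let $T<\infty$ and $0<\alpha<1$, and let $\nu^\circ\in C^{1,\alpha}(\R^d\times\Sp^{d-1})$ be a compactly supported probability density, with $\mu^\circ:=\langle\nu^\circ\rangle$. If $\lambda$ is small enough (depending on $T,h,\alpha,\nu^\circ$), then~\eqref{eq:Doi} has a unique solution with $u_\lambda\in\Ld^\infty([0,T];C^{2,\alpha})$. The density $\nu_\lambda$ is transported by the flow of $b[u_\lambda]$, and for all $t\in[0,T]$,
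\begin{equation}\label{eq:macro}
\|u_\lambda^t-u_0\|_{C^1}\lesssim_{T,h,\alpha,\nu^\circ}\lambda,\qquad\|\mu_\lambda^t\|_{\Ld^\infty}=\|\mu^\circ\|_{\Ld^\infty}.
\end{equation}
\end{prop}

\begin{theor}[Semi-dilute mean-field approximation]\label{th:main}
Let $T<\infty$ and $C_0\ge1$, and let $\nu^\circ\in W^{\gamma,\infty}(\R^d\times\Sp^{d-1})$ be a compactly supported probability density, with $\gamma>1$. Assume that
\[\dmin(0)\ge\tfrac1{C_0}N^{-\frac1d},\]
and that $\lambda\log N$ is small enough (depending on $C_0,T,h,\nu^\circ$). Then no collision occurs up to time $T$. Moreover, for all $1\le p\le\infty$ and $t\in[0,T]$, setting
\[\omega_p:=W_p(\nu_N^\circ,\nu^\circ)+\lambda\log N,\]
we have
\begin{align}
W_p(\mu_N^t,\mu_\lambda^t)&\lesssim\lambda|\!\log\lambda|\,\omega_p+\e+W_p(\mu_N^\circ,\mu^\circ),\label{eq:main-mu}\\
\|u_N^t-u_\lambda^t\|_{\Ld^1+\Ld^\infty}&\lesssim\lambda|\!\log\lambda|\,\omega_p+\e,\label{eq:main-u}\\
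W_p(\nu_N^t,\nu_\lambda^t)&\lesssim\omega_p+\e,\label{eq:main-nu}
\end{align}
with constants depending on $C_0,T,h,\nu^\circ$, but not on $p$.
\end{theor}

Since $\e\lesssim N^{-1/d}$, the additional assumption $W_p(\nu_N^\circ,\nu^\circ)\le C_0(\lambda\log N+N^{-1/d})$ turns these bounds into
\begin{align*}
W_p(\mu_N^t,\mu_\lambda^t)&\lesssim\lambda^2|\!\log\lambda|\log N+N^{-\frac1d}+W_p(\mu_N^\circ,\mu^\circ),\\
\|u_N^t-u_\lambda^t\|_{\Ld^1+\Ld^\infty}&\lesssim\lambda^2|\!\log\lambda|\log N+N^{-\frac1d},\\
W_p(\nu_N^t,\nu_\lambda^t)&\lesssim\lambda\log N+N^{-\frac1d}.
\end{align*}
This is~\cite[Theorem~1.3]{D}, in the numbering of the arXiv version; taking $T=t$ gives constants that depend on $t$ rather than $T$. The dependence of the smallness condition on $C_0$ is implicit in that statement, and is already needed to keep the particles disjoint. The assumption $\max_n|X_n^\circ|\le C_0$ made there turns out to be unnecessary.

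\medskip
The proof rests on three observations.
\begin{enumerate}[---]
\item The flow generated by one particle can be computed at a distance by pairing it with the Stokeslet of the whole space. This needs only energy estimates, and no regularity theory near the particle (Section~\ref{sec:one}).
\smallskip\item If each of these flows is cut off near its own particle, their sum with $u_0$ is a single Lipschitz field $U$, which near every particle equals the flow that this particle feels. The field $U$ solves a contractive affine equation. Its Lipschitz bound and its dilute expansion then follow by summing one-particle estimates (Section~\ref{sec:U}).
\smallskip\item Schur's test bounds $U-u_\lambda$ in $\Ld^p(\rho)$ in terms of $W_p(\nu_N,\nu_\lambda)$, for any probability measure~$\rho$ that does not concentrate above the scale $N^{-1/d}$ (Section~\ref{sec:MF}). Taking $\rho=\mu_N$ gives~\eqref{eq:main-mu}, and taking restrictions of Lebesgue measure gives~\eqref{eq:main-u}. No intermediate model or regularized data are needed.
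\end{enumerate}

Several ideas come from earlier work. The use of orthogonal projections goes back to~\cite{HV,H18,NS}, see also~\cite{H21,D}, and our equation for $U$ is a resummed and truncated form of the method of reflections. The pointwise bound on differences of singular kernels is in the spirit of Hauray~\cite{Ha}, whose method was adapted to finite $p$ in~\cite{HS23}. Inserting a first-order estimate into the $O(\lambda)$ terms to reach second order is the strategy of~\cite{HS21,D}. The comparison of particles with macroscopic characteristics, and the remark that the leading order has no mean-field interaction, appear in~\cite{GVH}. No result of these papers is used below.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We set $\ell:=N^{-1/d}$ and $\Lambda:=\lambda\log N$, so that $\e\simeq\lambda^{1/d}\ell$ and $\lambda\lesssim\Lambda$. We always assume $\lambda\le\frac12$ and $\e\le1$. Implicit constants may depend on $d,I^\circ,f,h$.
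\item Points of $\R^d\times\Sp^{d-1}$ are written $z=(y,r)$, and $W_p$ refers to the Euclidean distance. The norms of $C^j$ and $C^{j,\alpha}$ are the inhomogeneous ones.
\item We fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $B_{1/2}$ and $\chi=1$ outside $B_1$, and we set $\chi_s:=\chi(\cdot/s)$.
\item We use $(\nabla u)_{ij}:=\partial_ju_i$, $(\Div A)_i:=\partial_jA_{ij}$, and $(\nabla\Gc\,S)_i:=\partial_l\Gc_{ij}S_{jl}$.
\item The Stokeslet $\Gc$ is even, symmetric, divergence-free, smooth away from $0$, and homogeneous of degree $2-d$. For bounded compactly supported $g$, we have $(\Gc\ast g,v)=\int g\cdot v$ for all $v\in\Hc$. For $g$ supported in a fixed ball, the Schauder estimate
\begin{equation}\label{eq:Schauder}
\|\Gc\ast g\|_{C^{2,\alpha}}\lesssim_\alpha\|g\|_{C^{0,\alpha}},\qquad0<\alpha<1,
\end{equation}
holds. In particular, $u_0\in C^{2,\alpha}$.
\item Hardy's inequality is used in the form
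\begin{equation}\label{eq:Hardy}
\|v\|_{\Ld^2(B_s(x))}\lesssim s\|v\|,\qquad v\in\Hc.
\end{equation}
\end{enumerate}

\section{Stokes analysis of a single particle}\label{sec:one}
In this section we consider one particle and drop its index from $X_n,R_n,I_n,g_n$. Let $I^+$ be the closed ball of center $X$ and radius $4\e$. Let $\Cc$ be the space of divergence-free $C^1$ fields on $I^+$, and write $|\phi|_j:=\|\phi\|_{C^j(I^+)}$. Let $P$ be the orthogonal projection of $\Hc$ onto the fields that are rigid on $I$, and let $Q:=\Id-P$. We first extend $Q$ to fields that are only defined near the particle.

\begin{lem}[Local projection]\label{lem:Q}
There is a linear map $Q:\Cc\to Q\Hc$, which agrees with the projection $Q$ on fields of $\Hc$ that are $C^1$ on $I^+$, such that $P\phi:=\phi-Q\phi$ is rigid on $I$ and
\begin{equation}\label{eq:Q}
\|Q\phi\|\lesssim\e^{\frac d2}|\phi|_1.
\end{equation}
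\end{lem}

\begin{proof}
Take $X=0$. As in the Poincar\'e lemma, for $\phi\in\Cc$, the skew-symmetric field
\[A(x):=\int_0^1s^{d-2}\big(\phi(sx)\otimes x-x\otimes\phi(sx)\big)\,ds\]
satisfies $\Div A(x)=\int_0^1\partial_s(s^{d-1}\phi(sx))\,ds=\phi(x)$. Hence
\[\tilde\phi:=\Div\big((1-\chi_{4\e})A\big)=(1-\chi_{4\e})\phi-A\nabla\chi_{4\e}\]
belongs to $\Hc$, is supported in $I^+$, and equals $\phi$ on $I$. Set $Q\phi:=Q\tilde\phi$. This is consistent with the projection, since the latter annihilates all fields that vanish on $I$. Constants are annihilated too, so for~\eqref{eq:Q} we may assume $\phi(0)=0$. Then $|\phi|+|\nabla A|\lesssim\e|\phi|_1$ and $|A|\lesssim\e^2|\phi|_1$ on $I^+$. This gives $|\nabla\tilde\phi|\lesssim|\phi|_1$, and~\eqref{eq:Q} follows from $\|Q\phi\|\le\|\tilde\phi\|$.
\end{proof}

For affine fields, the definition of $u^\circ_{R,H}$ gives by scaling
\begin{equation}\label{eq:affine}
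Q\big(a+H(\cdot-X)\big)=-\e\,u^\circ_{R,H}\big(\tfrac{\cdot-X}\e\big).
\end{equation}
We define the \emph{response} of the particle to an ambient flow $\phi\in\Cc$ as
\begin{equation}\label{eq:w}
w[\phi]:=P(\Gc\ast g)-Q\phi~\in~\Hc.
\end{equation}
Thus $\phi+w[\phi]=P\phi+P(\Gc\ast g)$ is rigid on $I$, and $w[\phi]-\Gc\ast g\in Q\Hc$. When $\phi$ is close to~$u_0$, the far field of the response is described by the kernel
\begin{equation}\label{eq:k}
\begin{aligned}
k(x;y,r)&:=\Gc(x-y)(e-h(y))+\nabla\Gc(x-y)\,S(y,r),\\
S(y,r)&:=2\Sigma^\circ(r)\D(u_0)(y)+\kappa_0\Sigma_f^\circ(r).
\end{aligned}
\end{equation}

\begin{lem}[Response of a particle]\label{lem:w}
Let $\phi\in\Cc$, $w:=w[\phi]$, and $\theta:=|\phi-u_0|_1$. Then
\begin{gather}
\|w\|\lesssim\e^{\frac d2}(1+\theta),\qquad\Big|\fint_I(\phi+w)-\phi(X)\Big|\lesssim\e(1+\theta),\label{eq:w-en}\\
\Big|\Big(\fint_I\nabla(\phi+w)-\Omega^\circ(R)\nabla u_0(X)\Big)R\Big|\lesssim\theta+\e.\label{eq:w-rot}
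\end{gather}
Moreover, $w$ is smooth outside $I^+$, and for $s:=|x-X|\ge8\e$,
\begin{align}
|\nabla^jw(x)|&\lesssim\tfrac\lambda N(1+\theta)(1+s^{1-d-j}),\qquad j=0,1,\label{eq:w-dec}\\
\big|w(x)-\tfrac\lambda Nk(x;X,R)\big|&\lesssim\tfrac\lambda N\big(\theta(1+s^{1-d})+\e(1+s^{-d})\big).\label{eq:w-exp}
\end{align}
\end{lem}

\begin{proof}
Write $g=g'+g''$ for the two terms in~\eqref{eq:g}. Both are supported in $I^+$, with $|g'|\lesssim1$, $|g''|\lesssim\e^{-1}$, and $\int g''=0$. By~\eqref{eq:Hardy}, for $v\in\Hc$,
\begin{equation}\label{eq:gv}
\Big|\int g'\cdot v\Big|\lesssim\e^{\frac d2+1}\|v\|,\qquad\Big|\int g''\cdot v\Big|\lesssim\e^{\frac d2}\|v\|.
\end{equation}
We denote by $\bar\psi$ the first-order Taylor polynomial at $X$ of a field $\psi\in\Cc$. It belongs to $\Cc$, and $|\psi-\bar\psi|_1\lesssim\e|\psi|_2$. In particular, $|\phi-\bar u_0|_1\lesssim\theta+\e$.

\step{1} Motion of the particle: proof of~\eqref{eq:w-en} and~\eqref{eq:w-rot}.\\
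The bound on $\|w\|$ follows from~\eqref{eq:Q} and~\eqref{eq:gv}. By~\eqref{eq:Hardy} it implies $\fint_I|w|\lesssim\e(1+\theta)$, which proves~\eqref{eq:w-en}. Next, we decompose on $I$,
\[\phi+w=P\bar u_0+P(\phi-\bar u_0)+P(\Gc\ast g')+P(\Gc\ast g'').\]
Each term is rigid on $I$, so its gradient is a constant skew-symmetric matrix there. For the first term, this matrix is $\Omega^\circ(R)\nabla u_0(X)$ by~\eqref{eq:affine}. For the next two, it is $O(\theta+\e)$ by~\eqref{eq:Q}, \eqref{eq:gv}, and the bound $\fint_I|\nabla v|\lesssim\e^{-d/2}\|v\|$. For the last one, it is a matrix $A$ that commutes with the rotations fixing $R$, by~\eqref{eq:sym}. Then $AR$ is both parallel and orthogonal to $R$, so it vanishes. This proves~\eqref{eq:w-rot}.

\step{2} Duality formula: proof of~\eqref{eq:w-dec}.\\
For $\psi\in\Cc$, set
\[L_\phi(\psi):=\int g\cdot(\psi-Q\psi)-(Q\phi,Q\psi).\]
As $\int g''=0$, we have $|\int g\cdot\psi|\lesssim\e^d|\psi|_1$. Together with~\eqref{eq:Q} and~\eqref{eq:gv}, this gives
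\begin{equation}\label{eq:L}
|L_\phi(\psi)|\lesssim\e^d(1+|\phi|_1)|\psi|_1.
\end{equation}
If in addition $\psi\in\Hc$, then $L_\phi(\psi)=(w,\psi)$ by~\eqref{eq:w}. Choosing $\psi=\Gc\ast\zeta$ with $\zeta\in C_c^\infty(\R^d\setminus I^+)^d$, we get $\int w\cdot\zeta=L_\phi(\Gc\ast\zeta)$. Since $L_\phi$ is continuous on $\Cc$, this means that
\begin{equation}\label{eq:dual}
a\cdot w(x)=L_\phi\big(\Gc(x-\cdot)a\big)\qquad\text{for all $x\notin I^+$ and $a\in\R^d$},
\end{equation}
and this identity can be differentiated in $x$. For $s\ge8\e$, we have
\begin{equation}\label{eq:Gdec}
|\nabla^j\Gc(x-\cdot)|_i\lesssim1+s^{2-d-i-j},
\end{equation}
so~\eqref{eq:w-dec} follows from~\eqref{eq:L} and $\e^d\simeq\lambda/N$.

\step{3} Far field: proof of~\eqref{eq:w-exp}.\\
Let $\psi\in\Cc$ be smooth. By~\eqref{eq:Q} and~\eqref{eq:L},
\[|L_\phi(\psi)-L_{\bar u_0}(\bar\psi)|\le|(Q(\phi-\bar u_0),Q\psi)|+|L_{\bar u_0}(\psi-\bar\psi)|\lesssim\e^d\big(\theta|\psi|_1+\e|\psi|_2\big).\]
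For affine fields, \eqref{eq:affine}, \eqref{eq:coef}, and $\int g''=0$ give the exact identity
\[\int g''\cdot(\bar\psi-Q\bar\psi)-(Q\bar u_0,Q\bar\psi)=-\tfrac\lambda NS(X,R):\nabla\psi(X).\]
Finally, by the Lipschitz continuity of $h$, \eqref{eq:Q}, and~\eqref{eq:gv},
\[\int g'\cdot(\bar\psi-Q\bar\psi)=\tfrac\lambda N(e-h(X))\cdot\psi(X)+O(\e^{d+1}|\psi|_1).\]
For $\psi=\Gc(x-\cdot)a$, the two main terms add up to $\frac\lambda Na\cdot k(x;X,R)$. We conclude with~\eqref{eq:dual} and~\eqref{eq:Gdec}.
\end{proof}

\section{Lipschitz estimate and dilute expansion}\label{sec:U}
We now consider a fixed configuration of $N$ particles such that, for some $K\ge1$,
\begin{equation}\label{eq:sep}
\dmin\ge2\delta,\qquad\delta:=\tfrac{\ell}{2K}.
\end{equation}
We call a probability measure $\rho$ on $\R^d$ \emph{$M$-spread} if
\[\rho(B_s(x))\le Ms^d\qquad\text{for all $x\in\R^d$ and $s\ge\ell$}.\]
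Any bounded density is spread. So is $\mu_N$, with $M=(3K)^d$, since the balls $B_\delta(X_n)$ are disjoint. Set
\[m_\eta(x):=1+(\eta+|x|)^{-d}.\]
If $\rho$ is $M$-spread, summing over dyadic shells gives, for all $x\in\R^d$ and $\ell\le\eta\le1$,
\begin{equation}\label{eq:sums}
\int m_\eta(x-y)\,d\rho(y)\lesssim_M\log\tfrac2\eta,\qquad\int_{B_\eta(x)}(\ell+|x-y|)^{1-d}\,d\rho(y)\lesssim_M\eta.
\end{equation}
The following statement contains all that we need about hydrodynamic interactions. It involves the truncated kernels
\[k_\eta(x;y,r):=\chi_\eta(x-y)\,k(x;y,r).\]

\begin{prop}[Ambient flow]\label{prop:U}
Assume~\eqref{eq:sep}, and assume that $\Lambda$ is small enough (depending on $K,h$). Then there is a field $U\in C^1(\R^d)^d$ such that
\begin{equation}\label{eq:U-lip}
\|U-u_0\|_{C^1}\lesssim_K\Lambda,\qquad\|u_N-U\|_{\Ld^2}\lesssim_K\e.
\end{equation}
The particle velocities satisfy, for all $n$,
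\begin{equation}\label{eq:U-vel}
|V_n-U(X_n)|\lesssim_K\e,\qquad\big|\big(\Omega_n-\Omega^\circ(R_n)\nabla u_0(X_n)\big)R_n\big|\lesssim_K\Lambda+\e,
\end{equation}
and $U$ has the expansion
\begin{equation}\label{eq:U-exp}
\Big\|U-u_0-\lambda\int k_\delta(\cdot\,;z)\,d\nu_N(z)\Big\|_{C^0}\lesssim_K\lambda\Lambda+\e.
\end{equation}
\end{prop}

\begin{proof}
We restore the particle index in the notation of Section~\ref{sec:one} and let constants depend on $K$. As $\e\simeq\lambda^{1/d}\ell$, we may assume $16\e\le\delta$. Then $\chi_\delta(\cdot-X_m)$ vanishes on $B_{8\e}(X_m)$ and equals $1$ on $I_n^+$ for all $n\ne m$.

\step{1} Construction of $U$.\\
Let $\Xc$ be the Banach space of fields with finite $C^1(\R^d)$ norm that are divergence-free on each $I_n^+$. Consider the affine map
\[\Tc U:=u_0+\sum_{m=1}^N\chi_\delta(\cdot-X_m)\,w_m[U],\qquad U\in\Xc.\]
On $I_n^+$ we have $\Tc U=u_0+\sum_{m\ne n}w_m[U]$, which is divergence-free. By~\eqref{eq:w-dec}, the $m$th term of the sum and its gradient are bounded at $x$ by
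\[C\tfrac\lambda N\big(1+\|U-u_0\|_{C^1}\big)\,m_\ell(x-X_m).\]
Summing with~\eqref{eq:sums}, we find that $\Tc$ maps $\Xc$ into itself, with
\[\|\Tc U-u_0\|_{C^1}\le C\Lambda\big(1+\|U-u_0\|_{C^1}\big).\]
Replacing $U$ by $\tau U$ and letting $\tau\uparrow\infty$ shows that the linear part of $\Tc$ has norm at most $C\Lambda$. If $C\Lambda\le\frac12$, there is therefore a unique fixed point $U$, and $\|U-u_0\|_{C^1}\le2C\Lambda$. From now on, we write $w_m:=w_m[U]$.

\step{2} Proof that $u_N=u_0+\sum_mw_m$.\\
The right-hand side belongs to $\Hc$. It equals $U+w_n$ on $I_n^+$, so it is rigid on $I_n$. It differs from $\Gc\ast(h+\sum_mg_m)$ by $\sum_m(w_m-\Gc\ast g_m)\in\sum_mQ_m\Hc$, which is orthogonal to every field that is rigid on all the particles. Hence it solves~\eqref{eq:micro}, and the claim follows by uniqueness.

\step{3} Conclusion.\\
We apply Lemma~\ref{lem:w} with $\phi=U$ and $\theta\lesssim\Lambda$. As $u_N=U+w_n$ on $I_n$, the bounds~\eqref{eq:U-vel} are exactly~\eqref{eq:w-en} and~\eqref{eq:w-rot}. Next, the terms of
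\[u_N-U=\sum_m\big(1-\chi_\delta(\cdot-X_m)\big)w_m\]
are supported in the disjoint balls $B_\delta(X_m)$, so~\eqref{eq:Hardy} and~\eqref{eq:w-en} give
\[\|u_N-U\|_{\Ld^2}^2\lesssim N\delta^2\e^d\lesssim\lambda\ell^2\lesssim\e^2.\]
Finally, inserting~\eqref{eq:w-exp} into $U=\Tc U$, we can bound the left-hand side of~\eqref{eq:U-exp} by
\[C\lambda\sup_x\int\Big(\Lambda\big(1+(\ell+|x-y|)^{1-d}\big)+\e\,m_\ell(x-y)\Big)\,d\mu_N(y).\]
By~\eqref{eq:sums}, this is $O(\lambda\Lambda+\e\Lambda)$.
\end{proof}

\section{Mean-field approximation}\label{sec:MF}
It remains to replace the empirical measure in~\eqref{eq:U-exp} by a continuous density. We use Schur's test~\cite[Theorem~6.18]{F}: if a kernel $J\ge0$ satisfies
\[\sup_x\int J(x,\xi)\,d\pi(\xi)\le A,\qquad\sup_\xi\int J(x,\xi)\,d\rho(x)\le A,\]
then the associated integral operator has norm at most $A$ from $\Ld^p(\pi)$ to $\Ld^p(\rho)$, for all $1\le p\le\infty$.

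\begin{prop}[Mean-field estimate]\label{prop:MF}
Assume~\eqref{eq:sep}. Let $\nu$ be a probability density on $\R^d\times\Sp^{d-1}$ with $\|\langle\nu\rangle\|_{\Ld^\infty}\le M$, and let $\rho$ be $M$-spread. Then, for all $1\le p\le\infty$ and $\ell\le\eta\le1$,
\[\Big\|\int k_\delta(\cdot\,;z)\,d\nu_N(z)-\int k(\cdot\,;z)\,d\nu(z)\Big\|_{\Ld^p(\rho)}\lesssim_{K,M}\eta+W_p(\nu_N,\nu)\log\tfrac2\eta.\]
\end{prop}

\begin{proof}
Since $h$ and $S$ are bounded and Lipschitz, the kernel~\eqref{eq:k} satisfies
\begin{equation}\label{eq:kbd}
|k(x;z)|\lesssim1+|x-y|^{1-d},\qquad|\nabla_zk(x;z)|\lesssim1+|x-y|^{-d}.
\end{equation}

\step{1} Truncation at scale $\eta$.\\
The kernels $k_\delta-k_\eta$ and $k-k_\eta$ vanish for $|x-y|\ge\eta$. By~\eqref{eq:kbd}, they are bounded by $C(\ell+|x-y|)^{1-d}$ and $C|x-y|^{1-d}$, respectively. Using~\eqref{eq:sums} for $\mu_N$ and the boundedness of $\langle\nu\rangle$, we get for all $x$,
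\[\int|k_\delta-k_\eta|(x;z)\,d\nu_N(z)+\int|k-k_\eta|(x;z)\,d\nu(z)\lesssim\eta.\]
It thus suffices to estimate $\int k_\eta(\cdot\,;z)\,d(\nu_N-\nu)(z)$.

\step{2} Schur's test.\\
By~\eqref{eq:kbd}, we have $|\nabla_zk_\eta(x;z)|\lesssim m_\eta(x-y)$. Two points $y,y'$ can be joined by a path of length at most $3|y-y'|$ that stays at distance at least $\min\{|x-y|,|x-y'|\}$ from $x$: starting from the farther point, move radially towards $x$, and then along a great circle. As $m_\eta$ is radially decreasing, we deduce
\[|k_\eta(x;z)-k_\eta(x;z')|\lesssim|z-z'|\,J(x;z,z'),\qquad J(x;z,z'):=m_\eta(x-y)+m_\eta(x-y').\]
For any coupling $\pi$ of $\nu_N$ and $\nu$, this yields
\[\Big|\int k_\eta(x;z)\,d(\nu_N-\nu)(z)\Big|\lesssim\int J(x;z,z')\,|z-z'|\,d\pi(z,z').\]
The three measures $\mu_N$, $\langle\nu\rangle$, $\rho$ are spread, so by~\eqref{eq:sums} the kernel $J$ passes Schur's test with $A\lesssim\log\frac2\eta$. The $\Ld^p(\rho)$ norm of the right-hand side is therefore at most $C\log\frac2\eta$ times the $\Ld^p(\pi)$ norm of $|z-z'|$. It remains to take the infimum over $\pi$.
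\end{proof}

\section{Conclusion: proof of main results}

\subsection{Proof of Proposition~\ref{prop:wp}}\label{sec:wp}
The argument is the usual perturbative one, as in~\cite[Section~6.1]{D}. Let $\Yc$ be the space of divergence-free fields in $\Ld^\infty([0,T];C^{2,\alpha})$. For $u\in\Yc$, both $b[u]$ and $\Div_{x,r}b[u]$ are linear in $(u,\nabla u)$, with coefficients that are smooth in~$r$. Hence both are bounded in $C^{1,\alpha}$. Solving along characteristics, we find that the solution $\nu[u]$ of
\[\partial_t\nu+\Div_{x,r}(\nu\,b[u])=0,\qquad\nu|_{t=0}=\nu^\circ,\]
stays bounded in $C^{1,\alpha}$ and supported in a fixed compact set. It is thus also Lipschitz in time with values in $C^{0,\alpha}$. The difference $\nu[u]-\nu[u']$ solves the same equation with zero data and with source $-\Div_{x,r}(\nu[u']\,b[u-u'])$, so Duhamel's formula gives
\[\|\nu[u]^t-\nu[u']^t\|_{C^{0,\alpha}}\lesssim\int_0^t\|u-u'\|_{C^{1,\alpha}}.\]
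These bounds depend only on $T,\alpha,\nu^\circ$ and on the norms of $u,u'$ in $\Yc$. System~\eqref{eq:Doi} is equivalent to $u=\Sc u$, where
\begin{equation}\label{eq:S}
\Sc u:=u_0+\lambda\,\Gc\ast\big((e-h)\langle\nu[u]\rangle\big)+\lambda\nabla\Gc\ast\big(2\langle\Sigma^\circ\nu[u]\rangle\D(u)+\kappa_0\langle\Sigma_f^\circ\nu[u]\rangle\big).
\end{equation}
Let $\Yc_1$ be the set of $u\in\Yc\cap C([0,T];C^{1,\alpha})$ with $\sup_t\|u^t-u_0\|_{C^{2,\alpha}}\le1$. It is closed in $C([0,T];C^{1,\alpha})$. For $u\in\Yc_1$ and $u'\in\Yc$, the above bounds and~\eqref{eq:Schauder} yield
\begin{align*}
\|(\Sc u)^t-u_0\|_{C^{2,\alpha}}&\le C\lambda,\\
\|(\Sc u-\Sc u')^t\|_{C^{1,\alpha}}&\le C\lambda\|(u-u')^t\|_{C^{1,\alpha}}+C'\lambda\int_0^t\|u-u'\|_{C^{1,\alpha}},
\end{align*}
where $C$ is independent of $u,u'$, and $C'$ depends on them only through the norm of $u'$ in~$\Yc$. For small $\lambda$, the map $\Sc$ is therefore a contraction of $\Yc_1$, and its fixed point $u_\lambda$ satisfies the first bound in~\eqref{eq:macro}. If $u'\in\Yc$ is any other solution, the second inequality and Gronwall's lemma give $u'=u_\lambda$. Finally, $\mu_\lambda$ is transported by the divergence-free field $u_\lambda$, so its supremum is conserved.
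\qed

\subsection{Proof of Theorem~\ref{th:main}}
Fix $\alpha\in(0,1)$ with $1+\alpha\le\gamma$, so that Proposition~\ref{prop:wp} applies. Constants may now depend on $C_0,T,h,\nu^\circ$.

\step{1} The particles stay separated.\\
Let $c_h:=1+\|\nabla u_0\|_{\Ld^\infty}$ and $K:=2C_0\exp(c_hT)$. As long as $\dmin\ge\ell/K$, Proposition~\ref{prop:U} gives for $n\ne m$,
\[|\dot X_n-\dot X_m|\le\big(\|\nabla u_0\|_{\Ld^\infty}+C\Lambda+C\tfrac\e\ell\big)|X_n-X_m|\le c_h|X_n-X_m|,\]
provided that $\Lambda$, and hence $\e/\ell\simeq\lambda^{1/d}$, is small enough. For $t\le T$, this implies
\[\dmin(t)\ge\exp(-c_ht)\,\ell/C_0\ge2\ell/K.\]
By continuity, \eqref{eq:sep} holds on the whole of $[0,T]$. We denote by $U^t$ the field of Proposition~\ref{prop:U} at time $t$.

\step{2} Proof of~\eqref{eq:main-nu}.\\
Let $Z_n:=(X_n,R_n)$, and let $Z^t$ be the flow of $b[u_\lambda]$. By~\eqref{eq:U-lip}, \eqref{eq:U-vel}, and~\eqref{eq:macro}, both $t\mapsto Z_n^t$ and $t\mapsto Z^t(z)$ solve
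\[\dot Z=b[u_0](Z)+O(\Lambda+\e).\]
As $b[u_0]$ is Lipschitz, Gronwall's lemma gives
\[|Z_n^t-Z^t(z)|\lesssim|Z_n^0-z|+\Lambda+\e\qquad\text{for all $n$ and $z$}.\]
Transporting an optimal coupling of $\nu_N^\circ$ and $\nu^\circ$ along these trajectories, we obtain~\eqref{eq:main-nu}.

\step{3} Proof that, for any $M$-spread measure $\rho$ and any $t\in[0,T]$,
\begin{equation}\label{eq:key}
\|U^t-u_\lambda^t\|_{\Ld^p(\rho)}\lesssim_M\lambda|\!\log\lambda|\,\omega_p+\e.
\end{equation}
In terms of the kernel~\eqref{eq:k}, the equation $u_\lambda=\Sc u_\lambda$, cf.~\eqref{eq:S}, reads
\[u_\lambda=u_0+\lambda\int k(\cdot\,;z)\,d\nu_\lambda(z)+2\lambda\nabla\Gc\ast\big(\langle\Sigma^\circ\nu_\lambda\rangle\D(u_\lambda-u_0)\big).\]
By~\eqref{eq:macro}, the last term is bounded pointwise by $C\lambda^2|\cdot|^{1-d}\ast\mu_\lambda\lesssim\lambda^2$. We subtract this identity from~\eqref{eq:U-exp} and apply Proposition~\ref{prop:MF} with $\eta:=\max\{\lambda,\ell\}$, which gives
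\[\|U-u_\lambda\|_{\Ld^p(\rho)}\lesssim_M\lambda\Lambda+\e+\lambda(\lambda+\ell)+\lambda|\!\log\lambda|\,W_p(\nu_N,\nu_\lambda).\]
As $\lambda\ell\lesssim\e$ and $\lambda\lesssim\Lambda\le\omega_p$, the claim follows from~\eqref{eq:main-nu}.

\step{4} Proof of~\eqref{eq:main-mu}.\\
Let $Y^t$ be the flow of $u_\lambda$, which transports $\mu^\circ$ to $\mu_\lambda^t$. As $u_\lambda$ is Lipschitz, Gronwall's lemma and~\eqref{eq:U-vel} give, for all $n$ and $y$,
\[|X_n^t-Y^t(y)|\lesssim|X_n^0-y|+\e+\int_0^t|(U^s-u_\lambda^s)(X_n^s)|\,ds.\]
Taking the $\Ld^p$ norm with respect to an optimal coupling of $\mu_N^\circ$ and $\mu^\circ$, we get
\[W_p(\mu_N^t,\mu_\lambda^t)\lesssim W_p(\mu_N^\circ,\mu^\circ)+\e+\sup_{s\le t}\|U^s-u_\lambda^s\|_{\Ld^p(\mu_N^s)},\]
and we conclude by~\eqref{eq:key} with $\rho=\mu_N^s$.

\step{5} Proof of~\eqref{eq:main-u}.\\
Let $v:=u_N^t-u_\lambda^t$. For any set $E$ of measure $1$, the probability measure $\rho=\mathds1_E\,dx$ is $|B|$-spread. By H\"older's inequality, \eqref{eq:U-lip}, and~\eqref{eq:key}, we deduce
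\[A:=\sup_{|E|=1}\int_E|v|\lesssim\lambda|\!\log\lambda|\,\omega_p+\e.\]
The set $\{|v|>A\}$ has measure less than $1$, since otherwise it would contain a set $E$ contradicting the definition of $A$. Hence $v\mathds1_{|v|>A}$ has $\Ld^1$ norm at most $A$, while $v\mathds1_{|v|\le A}$ has $\Ld^\infty$ norm at most $A$. Thus $\|v\|_{\Ld^1+\Ld^\infty}\le2A$, which completes the proof.
\qed

\end{document}
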